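\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tLambda}{\Lambda_{\widetilde{2d}}}

\begin{document}
\title{Nikulin involutions on K3 surfaces of Picard number nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to van Geemen and Sarti,
of the N\'eron Severi groups of projective K3 surfaces of Picard number nine
with a Nikulin involution, and of the existence of the corresponding
eleven dimensional families. The anti-invariant lattice $E_8(-2)$ is
obtained from Serre duality. A single normal form then classifies the
N\'eron Severi groups and embeds them in the K3 lattice.
\end{abstract}

\maketitle

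An involution $\iota$ of a complex K3 surface $X$ is a
{\it Nikulin involution} if it fixes the holomorphic two form.
Nikulin \cite{Ni1} proved that all such involutions act in the same way on
the second cohomology, and Morrison \cite{Mo} computed this action on special
surfaces. Together these results identify the anti-invariant lattice
$(H^2(X,\ZZ)^\iota)^\perp$ with $E_8(-2)$. Starting from there,
van Geemen and Sarti \cite[Propositions 2.2 and 2.3]{vGS} found the
N\'eron Severi groups of the general projective K3 surfaces with a
Nikulin involution.

The purpose of this note is to give a simpler proof of their two
propositions, including the identification of the anti-invariant lattice.
For an integer $d>0$ put
$$
\Lambda_{2d}:=\ZZ L\oplus E_8(-2),\qquad L^2=2d.
$$
If $d$ is even, we will see that up to isometry there is exactly one even
overlattice of index two of $\Lambda_{2d}$ in which both summands remain
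primitive (cf.\ Remark \ref{primitive}). It is denoted by $\tLambda$.

\bigskip

{\bf Proposition \ref{classification}}.
Suppose that $\iota$ is a Nikulin involution on a projective K3 surface $X$
of Picard number nine. The orthogonal complement of
$(H^2(X,\ZZ)^\iota)^\perp\cong E_8(-2)$ in $NS(X)$ has an ample
generator $L$. Write $L^2=2d$.
\begin{enumerate}
\item If $d$ is odd, then $NS(X)=\Lambda_{2d}$.
\item If $d$ is even, then $NS(X)=\Lambda_{2d}$ or $NS(X)\cong\tLambda$.
\end{enumerate}

\bigskip

{\bf Proposition \ref{existence}}.
Each of the lattices $\Gamma=\Lambda_{2d}$ ($d>0$) and $\Gamma=\tLambda$
($d>0$ even) is the N\'eron Severi group of a K3 surface which has a
Nikulin involution with anti-invariant lattice $E_8(-2)$.
The $\Gamma$-polarized K3 surfaces have an eleven dimensional coarse
moduli space.

\bigskip

In the first section we observe that if a line bundle $M$ satisfies
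$\iota^*M\cong M^{-1}$, then Serre duality is a symplectic form on
$H^1(X,M)$, so that $M^2$ is divisible by four. Hence half the
intersection form on the anti-invariant lattice is even and unimodular,
and since the rank is eight this determines the lattice.
In the second section we describe an even lattice
of rank nine containing $E_8(-2)$ primitively by an integer and a vector of
$E_8$, for which only three choices are needed. The same data are coordinates
for a primitive embedding in the K3 lattice, and the involution which
exchanges the two copies of $E_8(-1)$ is realized by the Torelli theorem.

The proof in \cite{vGS} depends on Nikulin's uniqueness and realization
theorems \cite[Theorems 4.3, 4.7, 4.15]{Ni1}, on Morrison's computation,
on the theory of discriminant forms and primitive embeddings \cite{Ni2},
and on the surjection from $W(E_8)$ to the orthogonal group of $E_8/2E_8$.
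None of these is used here. We keep the general facts on periods and moduli
of K3 surfaces recalled in section \ref{periods}, which do not concern
involutions. From lattice theory we need only the uniqueness of $E_8$ and
its root system.

The parity argument is adapted from Beauville \cite[Lemma 5.9]{Be}, who
uses it for line bundles on the K3 cover of an Enriques surface whose norm
is the canonical bundle. In our case a fixed point supplies the required
sign for every anti-invariant line bundle. The integrality and
unimodularity of the halved form can also be deduced from equivariant
cohomology, see Shen \cite[Theorem 2.8]{Sh}. Lemma \ref{mod two} and its
proof by means of the highest root are classical. The explicit vectors in
section \ref{models} occur in \cite[proof of Proposition 2.7]{vGS}, where they
serve, after the classification, to study the linear system $|L|$.
An existence statement for lattices of higher rank, proved with
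discriminant groups, is given by Hassett and Tschinkel
\cite[Proposition 9.1]{HT}.

\section{The anti-invariant lattice of a Nikulin involution}

\subsection{Notation}\label{notation}
We write $U$ for the hyperbolic plane, $N(n)$ for the lattice $N$ with its
form multiplied by $n$, and $E:=E_8(-1)$. Up to isometry, $E$ is the only
negative definite even unimodular lattice of rank eight
(\cite[Chapter V, 2.3]{Se}).

Let $X$ be a K3 surface and let $\omega$ span $H^{2,0}(X)$.
The lattice $H^2(X,\ZZ)$ is isometric to the unimodular lattice
$$
H:=U^3\oplus E\oplus E
$$
of signature $(3,19)$, and $Pic(X)=NS(X)=\omega^\perp\cap H^2(X,\ZZ)$.
The surface is projective if and only if $NS(X)$ has a class of positive
square. We refer to \cite{Hu} for these facts.

In the rest of this section $X$ is projective, $\iota$ is a Nikulin
involution on $X$, and
$$
S:=\{x\in H^2(X,\ZZ):\;\iota^*x=-x\}=(H^2(X,\ZZ)^\iota)^\perp.
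$$
This is a primitive sublattice, orthogonal to every invariant class.
Since $\omega$ is invariant, $S\subset NS(X)$. If $A$ is ample, then
$A+\iota^*A$ is ample and invariant, so $S$ is negative definite by the
Hodge index theorem.

\subsection{Fixed points and the rank of $S$}\label{rank}
We recall the usual count. Near a fixed point $\iota$ can be linearized,
so its differential is a non-trivial involution of determinant one,
that is, it is $-1$. Thus the number $n$ of fixed points is finite.
Let $r$ be the rank of $S$. The holomorphic and the topological
Lefschetz formulas read
$$
\frac n4=\sum_i(-1)^i\,{\rm tr}\,(\iota^*|H^i(X,\cO_X))=2,\qquad
n=2+(22-r)-r.
$$
Therefore $n=8$ and $r=8$.

\subsection{Lemma}\label{parity}
For all $x\in S$ one has $x^2\in 4\ZZ$.

\ts
Let $M$ be the line bundle with class $x$. As $\iota^*M\cong M^{-1}$ and the
canonical bundle $K$ is trivial, there is an isomorphism
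$$
b:M\otimes\iota^*M\longrightarrow K,\qquad\mbox{with fibers}\quad
b_p:M_p\times M_{\iota(p)}\longrightarrow K_p.
$$
The formula $b'_p(u,v):=\iota^*(b_{\iota(p)}(v,u))$ defines a second such
isomorphism, so $b'$ is a constant multiple of $b$. At a fixed point $p$,
the form $b_p$ is symmetric because $M_p$ is a line, and $\iota^*$ is the
identity on $K_p$. Hence $b'=b$.

Using $b$ to identify $\iota^*M$ with $K\otimes M^{-1}$, Serre duality
shows that $h^2(M)=h^0(\iota^*M)=h^0(M)$ and that the bilinear form
$$
B(s,t):=\int_X b(s\wedge\iota^*t)\qquad (s,t\in H^1(X,M))
$$
is non-degenerate. Here $s,t$ are represented by $M$-valued $(0,1)$-forms.
Pulling back the integrand by $\iota$ does not change the integral, and
one-forms anticommute, so
$$
B(s,t)=\int_X\iota^*\big(b(s\wedge\iota^*t)\big)
=-\int_X b'(t\wedge\iota^*s)=-B(t,s).
$$
Thus $h^1(M)$ is even. By Riemann-Roch,
$2+x^2/2=2h^0(M)-h^1(M)$ is even as well.
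\qed

\subsection{Proposition}\label{E8}
The lattice $S$ is isometric to $E_8(-2)$.

\ts
By Lemma \ref{parity} and the identity $2x\cdot y=(x+y)^2-x^2-y^2$, the form
$\langle x,y\rangle:=(x\cdot y)/2$ on $S$ is integral and even.
As $S$ is primitive in the unimodular lattice $H^2(X,\ZZ)$, any
homomorphism $S\rightarrow\ZZ$ is the product with some $z\in H^2(X,\ZZ)$.
Now $z-\iota^*z$ lies in $S$ and
$$
z\cdot x=\langle z-\iota^*z,x\rangle\qquad(x\in S).
$$
Hence $(S,\langle\;,\;\rangle)$ is unimodular. It is negative definite of
rank eight, so it is isometric to $E$.
\qed

\section{The N\'eron Severi groups of rank nine and their families}

\subsection{Some sublattices of the K3 lattice}\label{models}
Let $e,f$ be a basis of the first copy of $U$ in $H$ with $e^2=f^2=0$ and
$e\cdot f=1$. For $x\in E$ let $\tilde{x}:=(0,x,-x)\in H$. These vectors
form a sublattice $\tilde{E}\cong E_8(-2)$. For $k\in\ZZ$ and $a\in E$
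we define
$$
\Gamma(k,a):=\ZZ D+\tilde{E}\;\subset H,\qquad D:=(e+kf,a,0).
$$
The products in this rank nine lattice are
\begin{equation}\label{products}
D^2=2k+a^2,\qquad D\cdot\tilde{x}=a\cdot x,\qquad
\tilde{x}\cdot\tilde{y}=2\,x\cdot y.
\end{equation}
It is primitive in $H$, because $(u,x,y)\mapsto (u\cdot f)D-\tilde{y}$ is a
homomorphism $H\rightarrow\Gamma(k,a)$ which is the identity on $\Gamma(k,a)$.

\subsection{Lemma}\label{mod two}
There are $a_2,a_4\in E$, with $a_2^2=-2$ and $a_4^2=-4$, such that every
coset of $2E$ in $E$ contains a vector which is mapped to $0$, $a_2$ or $a_4$
by an isometry of $E$.

\ts
We work in the positive definite lattice $E_8$, with simple roots $\alpha_i$
and dual basis $\varpi_i$ as in \cite[Planche VII]{Bo}. Then $\varpi_8^2=2$,
$\varpi_1^2=4$ and the highest root is
$$
\theta=2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+5\alpha_5+4\alpha_6
+3\alpha_7+2\alpha_8.
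$$
Let $a$ be a shortest vector in its coset. After applying an element of the
Weyl group to $a$ and its coset, we have $a\cdot\alpha_i\geq 0$ for all $i$.
From $(a-2\theta)^2\geq a^2$ we get $a\cdot\theta\leq 2$.
The coefficients of $\theta$ now leave only $a=0$, $a=\varpi_8=:a_2$ and
$a=\varpi_1=:a_4$.
\qed

\subsection{Lemma}\label{normal form}
Let $\Gamma$ be an even lattice of rank nine with a primitive sublattice
$S\cong E_8(-2)$. Then the pair $(\Gamma,S)$ is isometric to
$(\Gamma(k,a),\tilde{E})$ for some $k\in\ZZ$ and $a\in\{0,a_2,a_4\}$.
The following table gives a generator $L$ of
$\tilde{E}^\perp\subset\Gamma(k,a)$ and the index of $\ZZ L\oplus\tilde{E}$
in $\Gamma(k,a)$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
a&L&d=L^2/2&\mbox{index}\\ \hline
0&D&k&1\\
a_2&2D-\tilde{a}&4k-2&2\\
a_4&2D-\tilde{a}&4k-4&2
\end{array}
$$

\ts
Identify $S$ with $\tilde{E}$. As $\Gamma/S\cong\ZZ$, we can write
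$\Gamma=\ZZ D'+S$. Since $E$ is unimodular, there is an $a\in E$ with
$D'\cdot\tilde{x}=a\cdot x$ for all $x\in E$. Replacing $D'$ by $D'+\tilde{y}$
replaces $a$ by $a+2y$, and we are free to change the identification of $S$ by
an isometry of $E$. By Lemma \ref{mod two} we may thus assume that
$a\in\{0,a_2,a_4\}$. As $\Gamma$ and $E$ are even, $(D')^2=2k+a^2$ for
an integer $k$. Comparing with (\ref{products}), we see that $D'\mapsto D$
gives the required isometry.

A vector $mD+\tilde{y}$ is orthogonal to $\tilde{E}$ if and only if
$ma+2y=0$. For $a=0$ the solutions are the multiples of $D$.
For $a=a_2,a_4$ we have $a\notin 2E$, since squares in $2E$ are divisible by
eight. So $m$ is even, and the solutions are the multiples of
$$
L=2D-\tilde{a}=(2e+2kf,a,a),\qquad L^2=8k+2a^2.
$$
In each case the index is the coefficient of $D$ in $L$.
\qed

\subsection{The lattices $\Lambda_{2d}$ and $\tLambda$}\label{overlattices}
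Lemma \ref{normal form} applies to every even overlattice of finite index of
$\Lambda_{2d}$ in which $\ZZ L$ and $E_8(-2)$ are primitive.
The first row of the table gives $\Lambda_{2d}\cong\Gamma(d,0)$ itself.
In the last two rows together, each even $d$ occurs exactly once and no odd
$d$ occurs. So there is no proper overlattice of this kind if $d$ is odd.
If $d$ is even there is exactly one up to isometry, and it has index two:
$$
\tLambda:=\left\{
\begin{array}{ll}
\Gamma((d+2)/4,\,a_2)&\mbox{if }d\equiv 2\bmod 4,\\[2pt]
\Gamma((d+4)/4,\,a_4)&\mbox{if }d\equiv 0\bmod 4.
\end{array}\right.
$$

\subsection{Proposition}\label{classification}
Suppose that $\iota$ is a Nikulin involution on a projective K3 surface $X$
of Picard number nine. The orthogonal complement of
$(H^2(X,\ZZ)^\iota)^\perp\cong E_8(-2)$ in $NS(X)$ has an ample
generator $L$. Write $L^2=2d$.
\begin{enumerate}
\item If $d$ is odd, then $NS(X)=\Lambda_{2d}$.
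\item If $d$ is even, then $NS(X)=\Lambda_{2d}$ or $NS(X)\cong\tLambda$.
\end{enumerate}

\ts
By section \ref{notation} and Proposition \ref{E8}, the anti-invariant lattice
is a primitive copy of $E_8(-2)$ in $NS(X)$. Its orthogonal complement is
primitive of rank one and contains the ample class $A+\iota^*A$,
so it has an ample generator $L$. Now apply section \ref{overlattices} to
$\Lambda_{2d}\subset NS(X)$.
\qed

\subsection{Remark}\label{primitive}
In the statement of \cite[Proposition 2.2]{vGS} the characterization of
$\tLambda$ mentions only the primitivity of $E_8(-2)$. The primitivity of $L$,
which is automatic in $NS(X)$, is used in the proof there and has to be
understood. Indeed, if $4$ divides $d$, then $\ZZ(L/2)\oplus E_8(-2)$ is another
even overlattice of index two.

\subsection{Periods}\label{periods}
We will use the following standard facts on K3 surfaces.
\begin{enumerate}
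\item[(a)] {\it Surjectivity of the period map}
(\cite[Chapter 7, Theorem 4.1]{Hu}).
If $\omega\in H\otimes\CC$ satisfies $\omega^2=0$ and
$\omega\cdot\bar\omega>0$, there are a K3 surface $X$ and an isometry
$H^2(X,\ZZ)\cong H$ under which $H^{2,0}(X)=\CC\omega$.

\item[(b)] {\it The ample cone} (\cite[Chapter 8, section 2]{Hu}).
If $L\in NS(X)$ has positive square and is orthogonal to no
$(-2)$-class in $NS(X)$, then a product of reflections in such classes
maps $L$ or $-L$ to an ample class.

\item[(c)] {\it The Torelli theorem} (\cite[Chapter 7, Theorem 5.3]{Hu}).
A Hodge isometry of $H^2(X,\ZZ)$ which fixes an ample class is induced by a
unique automorphism of $X$.

\item[(d)] {\it Lattice polarizations}
(\cite[section 3]{Do}, with the definitions as corrected in \cite{AE}).
For a primitive sublattice $\Gamma\subset H$ of signature $(1,t)$, the coarse
moduli space of $\Gamma$-polarized K3 surfaces is the quotient of
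$$
\calD_\Gamma:=\{[\omega]\in\PP(\Gamma^\perp\otimes\CC):\;
\omega^2=0,\;\omega\cdot\bar\omega>0\}
$$
by the group of isometries of $H$ which fix $\Gamma$ pointwise. This group
acts properly discontinuously. If only ample polarizations on smooth surfaces
are allowed, one obtains a dense open subset of this quotient.
\end{enumerate}

\subsection{Proposition}\label{existence}
Each of the lattices $\Gamma=\Lambda_{2d}$ ($d>0$) and $\Gamma=\tLambda$
($d>0$ even) is the N\'eron Severi group of a K3 surface which has a
Nikulin involution with anti-invariant lattice $E_8(-2)$.
The $\Gamma$-polarized K3 surfaces have an eleven dimensional coarse
moduli space.

\ts
By section \ref{overlattices}, $\Gamma$ is one of the primitive sublattices
$\Gamma(k,a)$ of $H$. It has signature $(1,8)$, so $\Gamma^\perp$ has signature
$(2,11)$ and $\calD_\Gamma$ is a non-empty open subset of a smooth quadric in
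$\PP^{12}$. By (d) the moduli space has dimension eleven.
This count is the same for any primitive embedding of $\Gamma$ in $H$,
so we do not need to know that the embedding is unique.

As $\Gamma$ is primitive, a vector $z\in H\setminus\Gamma$ is not orthogonal
to all of $\Gamma^\perp$, and thus $z^\perp$ cuts out a closed nowhere dense
subset of $\calD_\Gamma$. Choose $[\omega]\in\calD_\Gamma$ outside these
countably many subsets. Then (a) gives a K3 surface $X$ and an identification
$H^2(X,\ZZ)=H$ with
$$
H^{2,0}(X)=\CC\omega,\qquad NS(X)=\omega^\perp\cap H=\Gamma.
$$
The orthogonal complement of $L$ in $\Gamma$ is $\tilde{E}$, in which all
squares are divisible by four, so (b) applies to $L$. The reflections in (b)
and $-1$ preserve $\CC\omega$ and $\Gamma$. After changing the identification
by these isometries we may therefore assume that $L$ is ample.

The involution $\sigma(u,x,y):=(u,y,x)$ of $H$ has anti-invariant lattice
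$\tilde{E}$. It fixes $\omega$ and $L$, since both are orthogonal to
$\tilde{E}$. By (c), $\sigma=\iota^*$ for an automorphism $\iota$ of $X$, and
$\iota^2=1$ by the uniqueness in (c). As $\iota^*\omega=\omega$, this is a
Nikulin involution, and $(H^2(X,\ZZ)^\iota)^\perp=\tilde{E}\cong E_8(-2)$.
\qed

\end{document}
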